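\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\,\mathrm d}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\hfill$\square$\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}
\title{$\Q$-linear independence of Bessel moments with a given number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Bessel moments, linear independence, Shidlovsky's lemma.\\
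\indent\textit{MSC 2020}: 11J72, 33C10 (Primary), 34M15, 81T18 (Secondary)}

\begin{abstract}
For integers $0\le a<b$, let $d(a,b)$ be the dimension of the $\Q$-vector space spanned by the Bessel moments $\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^{2j+1}\D t$, $j\in\Z_{\ge0}$. Zhou proved that $d(a,b)\le\lfloor(a+b-1)/2\rfloor$ for $a\ge1$. We supply unconditional lower bounds. For every number $n$ of Bessel factors and every $s\geq1$, at most $O(s^2\sqrt n\log^3n)$ values of $a$ satisfy $d(a,n-a)\le s$. In particular, for every $n$, we have $d(a,n-a)\ge n^{1/4}/\log^2n$ for all but $O(n/\log n)$ values of $a$. The proof compares two estimates for a determinant of moments built from Clebsch--Gordan operators.
\end{abstract}
\maketitle

\section{Introduction}
Let $I_0(t)=\frac1\pi\int_0^\pi e^{t\cos u}\D u$ and $K_0(t)=\int_0^\infty e^{-t\cosh u}\D u$ be the usual modified Bessel functions. To integers $0\le a<b$ we attach the sequence of Bessel moments
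\begin{align}
\IKM(a,b;2j+1):=\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^{2j+1}\D t,\qquad j\in\Z_{\ge0},
\end{align}
its $\Q$-linear span $V(a,b)\subset\mathbb R$, and the dimension $d(a,b):=\dim_\Q V(a,b)$. These integrals occur in the evaluation of two-dimensional Feynman diagrams \cite{BBBG}. Those with $a+b=n$ factors are periods of the $n$th symmetric power of the Kloosterman connection \cite{FSY}.

Building on the Borwein--Salvy recursion \cite{BS}, Zhou \cite[Theorem 1.2]{Zhou} established
\begin{align}\label{eq:Zhou}
d(a,b)\le\lfloor(a+b-1)/2\rfloor\quad(1\le a<b),\qquad d(0,n)\le\lfloor(n+1)/2\rfloor\quad(n\ge2).
\end{align}
Fres\'an--Sabbah--Yu \cite[Remark 6.8]{FSY} recovered these bounds from de Rham cohomology, and Chuang--Yu \cite{CY} found their analogs for even powers of $t$. Zhou also proved the relation $\IKM(2,6;1)=72\IKM(2,6;3)$, which shows that \eqref{eq:Zhou} is not always an equality. How far below \eqref{eq:Zhou} can the dimension fall?

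Some small cases are settled by irrationality theorems. For instance, the evaluations $\IKM(0,4;1)=\frac78\zeta(3)$ and $\IKM(0,3;1)=\frac34L(2,\chi_{-3})$ \cite{BBBG} lead to $d(0,4)=d(0,3)=2$, by Ap\'ery \cite{Apery} and Calegari--Dimitrov--Tang \cite{CDT}. Under two hypotheses of period-conjecture type, the work of Diaz \cite[Theorem 1.2]{Diaz} gives $d(0,n)=(n+1)/2$ for odd $n$. We know of no published unconditional lower bound for $d(a,b)$ that grows with $a+b$. The following theorem provides one for most sequences, whatever the number of Bessel factors.

\begin{theorem}[$\Q$-linear independence of Bessel moments]\label{thm:main}
There is an absolute constant $C$ such that the following hold for every $n\in\Z_{\ge2}$ and every real $s\ge1$:
\begin{align}
\#\{a\in\Z\cap[0,n/2)\mid d(a,n-a)\le s\}&\le Cs^2\sqrt n\,\log^3n,\label{eq:every}\\
\#\{(a,b)\in\Z^2\mid 0\le a<b,\ a+b\le n,\ d(a,b)\le s\}&\le Cs^3n\log^4n.\label{eq:pairs}
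\end{align}
In particular, for every $n\geq2$, all but $O(n/\log n)$ of the integers $a\in[1,n/2)$ satisfy
\begin{align}\label{eq:two}
\frac{n^{1/4}}{\log^2n}\le d(a,n-a)\le\left\lfloor\frac{n-1}2\right\rfloor.
\end{align}
\end{theorem}

The main assertion is \eqref{eq:every}, in which no value of $n$ is excluded. Its case $s=1$ says that all but $O(\sqrt n\log^3n)$ of the sequences with $n$ factors contain two moments with an irrational ratio. The companion bound \eqref{eq:pairs} raises the exponent $\frac14$ to $\frac13$ for a set of pairs $(a,b)$ of density one. We fall short of the linear order of \eqref{eq:Zhou}, and we cannot treat a single prescribed pair $(a,b)$.

Both counts come from one local inequality.

\begin{theorem}[Dimensions of neighboring sequences]\label{thm:local}
Let $h\in\Z_{\ge1}$, and let $\Sigma$ be a non-empty set of integer pairs $(a,b)$ with $0\le a<b$, any two of which differ by at most $h$ in each coordinate. Suppose that $n:=\min_{(a,b)\in\Sigma}(a+b)\ge2$. Then
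\begin{align}\label{eq:local}
\#\Sigma\le C_0\log n\Bigg(\frac{\sqrt n}h+\frac h{\sqrt n}\sum_{(a,b)\in\Sigma}d(a,b)\Bigg),
\end{align}
where $C_0$ is an absolute constant.
\end{theorem}

To prove this, we split each sequence of moments into $d(a,b)$ rational sequences, and compose these with Clebsch--Gordan operators of order at most $h$. The result is a rational matrix, which we show in \S\ref{sec:alg} to have full column rank. The operators remain band matrices of width $O(h)$ in every basis of solutions to Bessel's equation. In \S\ref{sec:det} we use this fact twice. With the formal solutions at infinity, it limits the denominators of the maximal minors. With the solutions $K_0$ and $I_0$, it forces these minors to be small.

The formalism of \S\ref{subsec:forms} is an elementary version of that in \cite{FSY}. The non-vanishing argument adapts Shidlovsky's lemma, in the Galois-theoretic spirit of Bertrand--Beukers \cite{BB} and Fischler \cite{Fis1}. Dimension bounds in growing families go back to Ball--Rivoal \cite{BR}, and Fischler \cite{Fis2} reached power growth for odd zeta values, using denominators of the same kind as \eqref{eq:Delta} below. Our use of a large determinant follows Laurent's interpolation determinants \cite{Laurent} and the moment determinants in \cite{Zudilin,Brown,FLSZ}, the last of which builds on work of Fauzan.

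\section{Moment functionals and a Shidlovsky-type lemma}\label{sec:alg}

We write $z=t^2$ and $\theta=t\frac{\mathrm d}{\mathrm dt}$. For a formal series in $\CC((1/t))$, the symbol $[t^e]$ extracts the coefficient of $t^e$, and $O(t^e)$ means that no higher power occurs.

\subsection{Binary forms and generating series}\label{subsec:forms}
Let $S_k$ be the space of binary forms of degree $k$ over $\Q$. We regard forms as column vectors in the basis
\begin{align*}
e_\lambda=X^{(k+\lambda)/2}Y^{(k-\lambda)/2},\qquad\lambda\in\{-k,-k+2,\dots,k\},
\end{align*}
and index all vectors and matrices by these weights $\lambda$. The group $\mathrm{GL}_2$ acts by $(\rho_k(\gamma)\omega)(X,Y)=\omega((X,Y)\gamma)$. Put
\begin{align*}
A=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}K_0&\theta K_0\\I_0&\theta I_0\end{pmatrix},\qquad
\widetilde\Pi=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}\Pi .
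\end{align*}
Bessel's equation $\theta^2y=zy$ and the Wro\'nskian relation give $\theta\Pi=\Pi A$ and $\det\Pi=\det\widetilde\Pi=1$. By the integral representations, the entries of $\widetilde\Pi$ are $O(|t|)$ for $\operatorname{Re}t\ge1$. By the series expansions at the origin, each entry of $\Pi$ has the form $\alpha(t)+\beta(t)\log t$, where $\alpha$ and $\beta$ are entire functions of size $O(e^{2|t|})$. In particular, on $(0,\infty)$ the entries of $\widetilde\Pi^{\pm1}$ are $O(w(t))$, where
\begin{align*}
w(t):=1+t+|\log t|.
\end{align*}

The traceless matrix $A$ acts on every representation of $\mathrm{SL}_2$, and we let $\nabla$ denote $\theta$ plus this action. With $A_k=Y\partial_X+zX\partial_Y$, this means
\begin{align*}
\nabla\omega=\theta\omega+A_k\omega,\qquad\nabla R=\theta R-RA_k,\qquad\nabla T=\theta T+A_kT-TA_n
\end{align*}
for forms $\omega$, row vectors $R$ and matrices $T\colon S_n\to S_k$ with variable coefficients. The Leibniz rule holds for products of these objects. We set $\Pi_k=\rho_k(\Pi)$ and $\widetilde\Pi_k=\rho_k(\widetilde\Pi)$, so that $\theta(\Pi_k\omega)=\Pi_k\nabla\omega$.

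Let $\mathcal H_k$ be the complex vector space of $\Q$-linear maps $\ell\colon S_k[z]\to\CC$ that vanish on $(\nabla+2)S_k[z]$. We call $\ell$ \emph{rational} if its values lie in $\Q$. When needed, we extend $\ell$ linearly to forms with complex coefficients.

\begin{lemma}[Rational components]\label{lm:comp}
For $0\le a<b$ and $k=a+b\ge2$, the functional
\begin{align}\label{eq:ell}
\ell_{a,b}(\omega):=\int_0^\infty(\Pi_k\omega)_{b-a}\,t\D t=\int_0^\infty e^{-(b-a)t}(\widetilde\Pi_k\omega)_{b-a}\,t\D t
\end{align}
is a linear combination of $d(a,b)$ rational members of $\mathcal H_k$.
\end{lemma}
\begin{proof}
The integrand of $\ell_{a,b}((\nabla+2)\omega)$ is the derivative of $t^2(\Pi_k\omega)_{b-a}$, which vanishes at $0$ and $\infty$. Hence $\ell_{a,b}\in\mathcal H_k$. Modulo $(\nabla+2)S_k[z]$, we have
\begin{align*}
(k-i)z^jX^{k-i-1}Y^{i+1}\equiv-(2j+2)z^jX^{k-i}Y^i-iz^{j+1}X^{k-i+1}Y^{i-1},\qquad 0\le i<k.
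\end{align*}
By induction on $i$, every form is congruent to an element of $\Q[z]X^k$. Since $\ell_{a,b}(z^jX^k)=\binom ka\IKM(a,b;2j+1)$, all values of $\ell_{a,b}$ lie in $V(a,b)$. The coordinates of $\ell_{a,b}$ in a $\Q$-basis of $V(a,b)$ are the required functionals.
\end{proof}

To $\ell\in\mathcal H_k$ we attach the row vector $G_\ell$ defined by $G_\ell u=\sum_{j\ge0}\ell(z^ju)z^{-j-1}$ for $u\in S_k$. Comparing coefficients and using $\ell((\nabla+2)z^ju)=0$, we find
\begin{align}\label{eq:G}
\ell(\omega)=[t^{-2}]\,G_\ell\,\omega\quad(\omega\in S_k[z]),\qquad\nabla G_\ell=c_\ell,
\end{align}
where $c_\ell$ is the constant row vector $u\mapsto-\ell(X\partial_Yu)$.

Bessel's equation has the classical formal solutions $e^{\mp t}t^{-1/2}f(\mp t)$, whose images under $\theta$ are $e^{\mp t}t^{-1/2}g(\mp t)$. Here
\begin{align}\label{eq:fg}
f(t)=\sum_{m\ge0}\binom{2m}m^2\frac{m!}{(32t)^m},\qquad g=\left(\theta+t-\tfrac12\right)f.
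\end{align}
Put $P=\left(\begin{smallmatrix}f(-t)&g(-t)\\f(t)&g(t)\end{smallmatrix}\right)$ and $P_k=\rho_k(P)$. Constancy of the Wro\'nskian gives $\det P=2t$, so $P_k=O(t^k)$ and $P_k^{-1}=O(1)$. Moreover, $\theta P_k=P_kA_k+\diag(\lambda t+k/2)P_k$. For every row vector $R$ over $\CC((1/t))$, it follows that
\begin{align}\label{eq:diag}
(\theta+\lambda t+k/2)(RP_k^{-1})_\lambda=((\nabla R)P_k^{-1})_\lambda .
\end{align}
One functional will need separate treatment. We define
\begin{align*}
\varepsilon_k(\omega):=[t^{-2}]\,t^{-k/2}(P_k\omega)_0\quad\text{for even }k,\qquad\varepsilon_k:=0\quad\text{for odd }k.
\end{align*}
Its values on $S_k[z]$ are rational.

\begin{lemma}[The exceptional functional]\label{lm:exc}
\textup{(a)} If $\ell\in\mathcal H_k$ and $\nabla(G_\ell+Q)=0$ for a row vector $Q$ over $\CC(z)$, then $\ell\in\CC\varepsilon_k$.

\textup{(b)} Let $k>4h+4$, and let $a$ run through integers in $[0,k/2)$ that differ by at most $h$. Then the functionals $\ell_{a,k-a}$ are linearly independent modulo $\CC\varepsilon_k$.
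\end{lemma}
\begin{proof}
(a) The vector $\nabla Q=-c_\ell$ is constant. A pole of $Q$ at a point of $\CC^\times$ would produce a pole of $\nabla Q$. A leading polar term $Q_0z^{-m}$ at the origin would produce the term $-Q_0(2m+Y\partial_X)z^{-m}$, which is non-zero because $Y\partial_X$ is nilpotent. So $Q$ is a polynomial, and $\ell(\omega)=[t^{-2}]R\omega$ for $R=G_\ell+Q$. Inspecting leading terms in \eqref{eq:diag}, we get $(RP_k^{-1})_\lambda=0$ for $\lambda\neq0$. For even $k$, the same equation gives $(RP_k^{-1})_0\in\CC t^{-k/2}$.

(b) Suppose that $\sum_ax_a\ell_{a,k-a}\in\CC\varepsilon_k$ with the $x_a$ not all zero. Taking real or imaginary parts, we may assume that the $x_a$ are real. For $0\le j\le h$, we have $t^{-k/2}P_k(z^jX^k)=O(t^{2h-k/2})$, so $\varepsilon_k(z^jX^k)=0$. The function $F=\sum_ax_a\binom kaI_0^aK_0^{k-a}$ therefore satisfies $\int_0^\infty F(t)p(t^2)t\D t=0$ for every polynomial $p$ of degree at most $h$. But $F$ is a positive function times a non-zero polynomial of degree at most $h$ in the strictly increasing function $I_0/K_0$. It changes sign at most $h$ times, and choosing $p(t^2)$ with the same sign changes gives a contradiction.
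\end{proof}

\subsection{Clebsch--Gordan operators and non-vanishing}
Fix positive integers $n,h$ with $n>4h+4$. From now on, $k$ ranges over $\Z\cap[n,n+2h]$, so $k\le2n$. By the Clebsch--Gordan formula,
\begin{align*}
\Hom(S_n,S_k)\cong\bigoplus_{j=0}^nS_{k-n+2j}
\end{align*}
as representations of $\mathrm{SL}_2$ over $\Q$. Let $U_k\subset\Hom(S_n,S_k)$ be the sum of the components with $j\le h$. Then
\begin{align}\label{eq:dimU}
h^2\le\dim U_k=(h+1)(k-n+h+1)\le8h^2.
\end{align}
The weights occurring in $U_k$ are at most $4h$ in absolute value, and $U_k$ is stable under $\mathrm{GL}_2$. Hence, for every $T\in U_k$ and every invertible $2\times2$ matrix $\gamma$ over a field containing $\Q$,
\begin{align}\label{eq:band}
\big(\rho_k(\gamma)\,T\rho_n(\gamma)^{-1}\big)_{\lambda\mu}=0\qquad\text{whenever }|\lambda-\mu|>4h.
\end{align}

The differential Galois group of $\theta^2y=t^2y$ over $\CC(t)$ is $\mathrm{SL}_2(\CC)$ \cite{Kolchin}. Since $\det\Pi=1$, the group over $\CC(z)$ is the same. The correspondence between differential submodules and subrepresentations \cite[Chap.~2]{vdPS} then yields the following fact.
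\begin{itemize}
\item[(G)] If $U$ is a finite-dimensional complex representation of $\mathrm{SL}_2$, then every $\nabla$-stable $\CC(z)$-subspace of $U(z):=U\otimes\CC(z)$ equals $U'(z)$ for a subrepresentation $U'\subset U$.
\end{itemize}

For each $k$, let $W_k\subset\mathcal H_k$ be a finite-dimensional subspace with $W_k\cap\CC\varepsilon_k=0$. Set
\begin{align*}
E=\bigoplus_kW_k\otimes_\Q U_k,\qquad q=\dim_\CC E,
\end{align*}
with $\mathrm{SL}_2$ acting on the factors $U_k$. An element $\phi=\sum_i\ell_i\otimes T_i(z)$ of $E[z]$ defines a functional $\omega\mapsto\sum_i\ell_i(T_i\omega)$ on $S_n[z]$.

\begin{proposition}[Zero estimate]\label{prop:zero}
Suppose that $\phi\in E[z]$ is non-zero, has degree less than $M$, and annihilates every $\omega\in S_n[z]$ of degree less than $N$ in $z$. Then
\begin{align*}
(n+1)N\le qM+(q+n+1)^2.
\end{align*}
\end{proposition}
\begin{proof}
Let $\mathcal Q=\CC(z)^{n+1}$ be the space of rational row vectors. On $\mathcal N=E(z)\oplus\mathcal Q$, define
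\begin{align*}
\nabla\Big(\sum_i\ell_i\otimes T_i,\,Q\Big)&=\Big(\sum_i\ell_i\otimes\nabla T_i,\ \nabla Q+\sum_ic_{\ell_i}T_i\Big),\\
\ev\Big(\sum_i\ell_i\otimes T_i,\,Q\Big)&=\sum_iG_{\ell_i}T_i+Q\in\CC((1/z))^{n+1}.
\end{align*}
By \eqref{eq:G}, the map $\ev$ commutes with $\nabla$. Let $v=(\phi,Q)$, where $-Q$ is the polynomial part of $\ev(\phi,0)$. Then $v$ has degree less than $M$, and the hypothesis says that $\ev(v)=O(z^{-N-1})$. Let $\mathcal N'$ be the $\CC(z)$-span of all the $\nabla^jv$. By (G), the projection of $\mathcal N'$ to $E(z)$ is $E'(z)$ for a non-zero subrepresentation $E'$, and $\mathcal N'\cap\mathcal Q$ is either $0$ or $\mathcal Q$.

Suppose that $\mathcal N'\cap\mathcal Q=0$, so that the projection $\mathcal N'\to E'(z)$ is an isomorphism. Take an irreducible subrepresentation $F\subset E'$. Each $U_k$ is multiplicity-free, so the inclusion of $F$ has the form $x\mapsto\sum_k\ell_k\otimes\iota_k(x)$. Here $k$ runs over the indices for which $F$ occurs in $U_k\otimes\CC$, the $\iota_k$ are equivariant embeddings, and $\ell_k\in W_k$. Fix $\kappa$ with $\ell_\kappa\ne0$. Inverting the projection and applying $\ev$, we obtain a $\CC(z)$-linear map on $F(z)$,
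\begin{align*}
\Phi(x)=\sum_kG_{\ell_k}\iota_k(x)+Q(x),\qquad Q(x)\in\mathcal Q,
\end{align*}
that commutes with $\nabla$. By complete reducibility, there is an equivariant map $\iota'\colon F^*\to\Hom(S_\kappa,S_n)\otimes\CC$ with $\tr(\iota_\kappa(x)\iota'(x^*))=x^*(x)$. Let $(x_\alpha)$ and $(x^\alpha)$ be dual bases of $F$ and $F^*$. The tensor $\sum_\alpha x_\alpha\otimes x^\alpha$ is invariant. By Schur's lemma, $\sum_\alpha\iota_k(x_\alpha)\iota'(x^\alpha)$ is thus zero for $k\ne\kappa$, and is the scalar $\dim F/(\kappa+1)$ for $k=\kappa$. By the same invariance and the Leibniz rule, $\nabla$ annihilates
\begin{align*}
\sum_\alpha\Phi(x_\alpha)\iota'(x^\alpha)=\frac{\dim F}{\kappa+1}\,G_{\ell_\kappa}+\sum_\alpha Q(x_\alpha)\iota'(x^\alpha).
\end{align*}
Lemma \ref{lm:exc}(a) now gives $\ell_\kappa\in\CC\varepsilon_\kappa$, contrary to the assumption on $W_\kappa$.

Therefore $\mathcal N'=E'(z)\oplus\mathcal Q$. With $q'=\dim E'$ and $q_1=q'+n+1$, the vectors $\nabla^jv$ for $0\le j<q_1$ form a basis of $\mathcal N'$. Their determinant, taken with respect to a basis of $E'$ and the standard basis of $\mathcal Q$, is a non-zero polynomial in $z$. It is unchanged when we replace the $\mathcal Q$-coordinates of each $\nabla^jv$ by $\ev(\nabla^jv)=\nabla^j\ev(v)$, since this change of coordinates is unipotent. Each application of $\nabla$ raises degrees in $z$ by at most one. So the first $q'$ coordinates are $O(z^{M+q_1})$, and the other $n+1$ are $O(z^{-N+q_1})$. This gives $0\le q'M-(n+1)N+q_1^2$.
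\end{proof}

\section{Applications of moment determinants to $\Q$-linear independence}\label{sec:det}

We keep the data $n,h,W_k$, and assume in addition that each $W_k$ has a basis of rational functionals. Fix such a basis. After multiplying its members $\ell$ by a positive integer, we may assume that $c_\ell$ is integral and, for even $k$, that $[t^{-k/2}](G_\ell P_k^{-1})_0\in\Z$. Fix also a basis of each $U_k$ consisting of integer matrices $T$.

For a large integer $M$, put
\begin{align}\label{eq:NB}
N=\left\lfloor\frac{qM+(q+n+1)^2}{n+1}\right\rfloor+1,\qquad B=2M+2N+3n,\qquad r=qM\le nB.
\end{align}
Below, $C$ denotes absolute constants. The symbols $O$ and $o$, and the word ``large'', may depend on all the fixed data, but not on $M$ or on the parameter $\nu$ of \S\ref{subsec:approx}.

Let $\Omega$ be the set of the $(n+1)N$ forms $z^ie_\mu/(2i)!\in S_n[z]$ with $0\le i<N$. For any functional $\ell$ on $S_k[z]$, any $T$ in our basis of $U_k$, and $0\le j<M$, define
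\begin{align*}
\mathbf v(\ell,T,j)=\left(\frac{\ell(z^jT\omega)}{(2j)!}\right)_{\omega\in\Omega}\in\CC^\Omega .
\end{align*}
As $\ell$ runs through our bases of the $W_k$, these vectors are the $r$ columns of a rational matrix $\mathbf M$. By Proposition \ref{prop:zero} and the choice of $N$, the columns are linearly independent. So $\mathbf M$ has a non-zero $r\times r$ minor, which we denote by $\mathcal D$.

\subsection{Denominators via formal solutions}
For $\lambda\in\Z$, let $\mathcal C_\lambda\subset\CC^\Omega$ be the span of the vectors
\begin{align*}
\big([t^e](P_n\omega)_\mu\big)_{\omega\in\Omega},\qquad|\mu-\lambda|\le4h,\quad-2M-2n<e<2N+n.
\end{align*}
The weights $\mu$ of $S_n$ have a fixed parity, so $\dim\mathcal C_\lambda\le5hB$.

\begin{proposition}[Arithmetic lower bound]\label{prop:arith}
For large $M$, the entries of $\mathbf M$ have absolute value at most $3^B$, and
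\begin{align}\label{eq:lower}
\log|\mathcal D|\ge-CnhB^2\log n.
\end{align}
Moreover, every vector $\mathbf v(\varepsilon_k,T,j)$ lies in $\mathcal C_0$.
\end{proposition}
\begin{proof}
For a basis functional $\ell\in W_k$, put $\Gamma=G_\ell P_k^{-1}=O(t^{-2})$. By \eqref{eq:G},
\begin{align}\label{eq:split}
\ell(z^jT\omega)=\sum_\lambda[t^{-2}]\,z^j\Gamma_\lambda\cdot(P_kT\omega)_\lambda .
\end{align}
Accordingly, we write $\mathbf M=\sum_{|\lambda|\le2n}\mathbf M_\lambda$, where a column of $\mathbf M_\lambda$ is zero if $\lambda$ is not a weight of the corresponding $S_k$.

\emph{Step 1: ranks.} By \eqref{eq:band}, the $\lambda$th term of \eqref{eq:split} equals
\begin{align*}
\sum_{|\mu-\lambda|\le4h}[t^{-2}]\,\big\{z^j\Gamma_\lambda\cdot(P_kTP_n^{-1})_{\lambda\mu}\big\}(P_n\omega)_\mu .
\end{align*}
The series in braces is independent of $\omega$ and is $O(t^{2M+2n-4})$, while $(P_n\omega)_\mu=O(t^{2N+n-2})$. Thus all columns of $\mathbf M_\lambda$ lie in $\mathcal C_\lambda$. The same computation, with $t^{-k/2}$ in place of $\Gamma_0$, shows that $\mathbf v(\varepsilon_k,T,j)\in\mathcal C_0$.

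\emph{Step 2: sizes.} Write $\Gamma_\lambda=\sum_{m\ge0}\gamma_mt^{-m}$, with $\gamma_0=\gamma_1=0$, and $(c_\ell P_k^{-1})_\lambda=\sum_{m\ge0}\psi_mt^{-m}$. Equation \eqref{eq:diag} reads $(k/2-m)\gamma_m+\lambda\gamma_{m+1}=\psi_m$. Hence
\begin{align}\label{eq:gamma}
\gamma_m=\begin{cases}\displaystyle\sum_{l=0}^{m-1}\lambda^{l-m}\psi_l\prod_{i=l+1}^{m-1}\left(i-\frac k2\right),&\lambda\ne0,\\[6pt]
\psi_m/(k/2-m),&\lambda=0,\ m\ne k/2.\end{cases}
\end{align}
The Laurent series $\sum F_mt^{-m}$ with $|F_m|\le m!\,e^{o(m)}$ as $m\to\infty$ form a ring that contains $f(\pm t)$, $g(\pm t)$ and $1/t$. The product in \eqref{eq:gamma} is at most $(m+k)!/l!$ in absolute value. So this ring contains each $\Gamma_\lambda$, and hence the entries of $G_\ell=\Gamma P_k$. The entries of $\mathbf M$ are therefore bounded by $e^{o(B)}(2i+2j+2)!/((2i)!\,(2j)!)\le3^B$.

\emph{Step 3: denominators of entries.} Let $v_p$ be the $p$-adic valuation, and write $x_+=\max(x,0)$. Say that $\sum F_mt^{-m}\in\Q((1/t))$ has \emph{type} $\tau\ge0$ if, for all $m$,
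\begin{align*}
v_2(F_m)\ge-5m-5\tau,\qquad v_p(F_m)\ge\sum_{e\ge1}\left(\frac m{p^e}-\tau\right)_+\quad\text{for all odd primes }p.
\end{align*}
Integer linear combinations preserve the type. Types add under multiplication, because $(x+y)_+\le x_++y_+$. By \eqref{eq:fg} and Legendre's formula for $v_p(m!)$, the series $f(\pm t)$, $g(\pm t)$ and $1/(2t)$ have type $1$. So the entries of $P_k$ have type $k$, and those of $c_\ell P_k^{-1}$ have type $2k$.

The product in \eqref{eq:gamma} has $2$-adic valuation at least $-(m-l)$. For odd $p$, it consists of $m-l-1$ consecutive $p$-adic integers, so its valuation is at least
\begin{align*}
\sum_{e\ge1}\left\lfloor\frac{m-l-1}{p^e}\right\rfloor\ge\sum_{e\ge1}\left(\frac{m-l}{p^e}-1\right)_+.
\end{align*}
Put $\delta_\lambda=|\lambda|^B$ for $\lambda\ne0$, and $\delta_0=\lcm(1,\dots,B)$. By \eqref{eq:gamma} and our normalization of $\ell$, the truncated series $\delta_\lambda\sum_{m\le B}\gamma_mt^{-m}$ has type $2k+1$.

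An entry of $\delta_\lambda\mathbf M_\lambda$ has the form
\begin{align*}
\frac{[t^{-m}]\,\delta_\lambda\Gamma_\lambda\cdot(P_kTe_\mu)_\lambda}{(2i)!\,(2j)!},\qquad m=2i+2j+2.
\end{align*}
Since $m+k\le B$, we may truncate $\Gamma_\lambda$ here. The numerator is then a coefficient of a series of type $3k+1\le7n$, and the denominator divides $m!$. So the entry has $2$-adic valuation at least $-6B-35n\ge-18B$. For odd $p$, its valuation is at least $-\sum_{e\ge1}\min(7n,\lfloor B/p^e\rfloor)$. It follows that $\Delta\delta_\lambda\mathbf M_\lambda$ is an integer matrix, where
\begin{align}\label{eq:Delta}
\Delta=2^{18B}\prod_{l=1}^{7n}\lcm(1,\dots,\lfloor B/l\rfloor).
\end{align}
By Chebyshev's bound, $\log\Delta$ and all the $\log\delta_\lambda$ are at most $CB\log n$.

\emph{Step 4: the denominator of $\mathcal D$.} For indeterminates $x_\lambda$, an $r\times r$ minor of $\sum_\lambda x_\lambda\Delta\delta_\lambda\mathbf M_\lambda$ is a polynomial with integer coefficients. Its degree in $x_\lambda$ is at most the rank of $\mathbf M_\lambda$, which is at most $5hB$ by Step 1. Setting $x_\lambda=1/\delta_\lambda$, we see that
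\begin{align*}
\mathcal D\,\Delta^r\prod_{|\lambda|\le2n}\delta_\lambda^{5hB}
\end{align*}
is a non-zero integer. As $r\le nB$, this proves \eqref{eq:lower}.
\end{proof}

\subsection{Low-rank approximation of Bessel moments}\label{subsec:approx}
We next show that the columns formed with the true integrals $\ell_{a,b}$ lie very close to a space of small dimension.

\begin{lemma}[Piecewise approximation]\label{lm:approx}
Fix $H>0$. Let $\mathcal F$ be the family of functions $\varphi(t)=\sum_{i=0}^n\varphi_i(t)\log^it$ such that each $\varphi_i$ is entire with $|\varphi_i(t)|\le He^{4n|t|}$, and such that $|\varphi(t)|\le He^{2|t|}$ for $\operatorname{Re}t\ge1$. For every large $\nu$, there is a space of piecewise continuous functions on $(0,4\nu]$, of dimension at most $C\nu\log n$, that approximates each $\varphi\in\mathcal F$ uniformly within $e^{-\nu}$.
\end{lemma}
\begin{proof}
Suppose that a function is holomorphic and bounded by $He^{20\nu}$ on the disc $|\zeta-3x/2|\le x$. By Cauchy's estimates, its first $\lceil32\nu\rceil$ Taylor terms approximate it on $[x,2x]$ within $2He^{20\nu}2^{-32\nu}\le e^{-\nu}$. Put $t_0=\nu/n$, and treat three ranges separately.

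We cover $[t_0,4\nu]$ by at most $C\log n$ intervals $[x,2x]$ with $t_0\le x\le4\nu$. On the corresponding discs we have $\operatorname{Re}t\ge1$ and $|t|\le10\nu$, so the observation applies with $\zeta=t$.

For $t\le t_0$, write $t=t_0e^{-y}$. Then $\varphi$ is an entire function of $y$. For $\operatorname{Re}y\ge-1$ and $|y|\le5n$, it is bounded by $(n+1)He^{4e\nu}(\log\nu+5n)^n\le He^{20\nu}$. The observation applies with $\zeta=y+1$ and $1\le x\le n+1$. This covers the range $0\le y\le n$ with at most $C\log n$ intervals.

For $y\ge n$, replace each $\varphi_i$ by its first $m=\lceil6\nu/n\rceil$ Taylor terms at the origin. Cauchy's estimates on $|t|=t_0$ bound the total error by
\begin{align*}
2(n+1)He^{4\nu-my}(\log\nu+y)^n.
\end{align*}
This decreases for $y\ge n$, and is at most $e^{-\nu}$ at $y=n$. The last range thus needs only $(n+1)m\le C\nu$ functions.
\end{proof}

\begin{proposition}[Columns of true moments]\label{prop:analytic}
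Let $\Sigma$ be as in Theorem \ref{thm:local}. For every large $\nu$, there is a space $\mathcal A\subset\CC^\Omega$ of dimension at most $C_1h\nu\log n$, with $C_1$ absolute, such that each vector $\mathbf v(\ell_{a,b},T,j)$ with $(a,b)\in\Sigma$ lies within $O(4^Be^{-\nu})$ of $\mathcal A$ in the maximum norm.
\end{proposition}
\begin{proof}
For $\omega\in\Omega$, put $\varphi_{\omega,\mu}=(\widetilde\Pi_n\omega)_\mu=e^{\mu t}(\Pi_n\omega)_\mu$. We have $|t|^{2i}/(2i)!\le e^{|t|}$. Together with the bounds for $\Pi$ and $\widetilde\Pi$ in \S\ref{subsec:forms}, this shows that all the $\varphi_{\omega,\mu}$ belong to $\mathcal F$, with a constant $H$ depending only on $n$.

Let $k=a+b$ and $\lambda=b-a\ge1$. By \eqref{eq:ell} and \eqref{eq:band}, the entry of $\mathbf v(\ell_{a,b},T,j)$ at $\omega$ is
\begin{align}\label{eq:sheets}
\sum_{|\mu-\lambda|\le4h}\int_0^\infty\left\{\frac{t^{2j+1}}{(2j)!}\,e^{-\lambda t}\big(\widetilde\Pi_kT\widetilde\Pi_n^{-1}\big)_{\lambda\mu}\right\}\varphi_{\omega,\mu}(t)\D t.
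\end{align}
The function in braces does not depend on $\omega$. Since $t^m/m!\le4^me^{t/4}$, it is $O(4^{2M}e^{-3t/4}w^{3n+1})$, while $\varphi_{\omega,\mu}=O(4^{2N}e^{t/4}w^n)$. The range $t>4\nu$ therefore contributes $O(4^Be^{-\nu})$. On $(0,4\nu]$, we replace each $\varphi_{\omega,\mu}$ by a fixed approximant from Lemma \ref{lm:approx}, at a further cost of $O(4^Be^{-\nu})$.

What remains is a linear combination of the coordinates of these approximants, with coefficients independent of $\omega$. For each $\mu$, the coordinates define at most $C\nu\log n$ vectors in $\CC^\Omega$. As $(a,b)$ runs through $\Sigma$, the number $b-a$ stays in an interval of length $2h$, so at most $10h+1$ values of $\mu$ occur in \eqref{eq:sheets}. We take for $\mathcal A$ the span of all the corresponding vectors.
\end{proof}

\subsection{Lower bounds for dimensions}
\begin{proof}[Proof of Theorem \ref{thm:local}]
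Put $\sigma=\sum_{(a,b)\in\Sigma}d(a,b)$. Bessel moments are positive, so $\sigma\ge\#\Sigma$. If $n\le4h+4$, then $h\ge\sqrt n/8$, and \eqref{eq:local} holds as soon as $C_0\ge8/\log2$. We may therefore assume that $n>4h+4$.

For each $k$, consider the complex span of the rational functionals that Lemma \ref{lm:comp} provides for the pairs $(a,b)\in\Sigma$ with $a+b=k$. Let $W_k$ be a complement, in this span, of its intersection with $\CC\varepsilon_k$. We choose $W_k$ to be spanned by some of these rational functionals. Then \eqref{eq:dimU} gives $q\le8h^2\sigma$.

For each $(a,b)\in\Sigma$, there is $\ell'_{a,b}\in W_{a+b}$ with $\ell'_{a,b}-\ell_{a,b}\in\CC\varepsilon_{a+b}$. By Lemma \ref{lm:exc}(b), the $\ell'_{a,b}$ that lie in a given $W_k$ are linearly independent. Extend them to new bases of the $W_k$, and let $\mathcal D'$ be the minor formed with the new bases and the same rows as $\mathcal D$. The change of basis is the same for every $j$, so $\log|\mathcal D'|=\log|\mathcal D|+O(M)$. Thus \eqref{eq:lower} also holds for $\mathcal D'$ when $M$ is large, and the entries of $\mathcal D'$ are $O(3^B)$.

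By \eqref{eq:dimU}, we can select
\begin{align*}
r_1:=\#\Sigma\cdot h^2M
\end{align*}
columns of the form $\mathbf v(\ell'_{a,b},T,j)$. We claim that, for large $M$,
\begin{align}\label{eq:claim}
r_1\le Ch\sqrt n\,B\log n.
\end{align}
This is clear if $r_1\le20hB$. Otherwise, apply Proposition \ref{prop:analytic} with $\nu=r_1/(4C_1h\log n)$, which tends to infinity with $M$. Then $\dim(\mathcal A+\mathcal C_0)\le r_1/2$. By Propositions \ref{prop:arith} and \ref{prop:analytic}, each selected column is the sum of a vector in $\mathcal A+\mathcal C_0$ of norm at most $5^B$ and an error of norm at most $5^Be^{-\nu}$.

Expand $\mathcal D'$ by multilinearity in the selected columns. A term with more than $r_1/2$ columns from $\mathcal A+\mathcal C_0$ vanishes, so every surviving term has at least $r_1/2$ error columns. Hence
\begin{align*}
|\mathcal D'|\le2^r\,r!\,5^{Br}e^{-\nu r_1/2}.
\end{align*}
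We compare this with \eqref{eq:lower}. Since $r\le nB$ and $\log r!=o(B^2)$, we obtain
\begin{align*}
\frac{r_1^2}{8C_1h\log n}\le CnhB^2\log n,
\end{align*}
which is \eqref{eq:claim}.

Finally, \eqref{eq:NB} gives $\lim_{M\to\infty}B/M=2+2q/(n+1)\le2+16h^2\sigma/n$. Dividing \eqref{eq:claim} by $h^2M$ and letting $M\to\infty$, we arrive at \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a pair $(a,b)$ \emph{deficient} if $0\le a<b$, $n/2<a+b\le n$ and $d(a,b)\le s$. Put
\begin{align*}
h=\left\lfloor\frac{\sqrt n}{4C_0s\log n}\right\rfloor.
\end{align*}
If $h=0$, then \eqref{eq:every} and \eqref{eq:pairs} are trivial. Otherwise $1/h\le Cs\log n/\sqrt n$. Let $\Sigma$ be the set of deficient pairs in a square of side $h$. Theorem \ref{thm:local} gives
\begin{align*}
\#\Sigma\le2C_0\log n\left(\frac{\sqrt n}h+\frac{hs\,\#\Sigma}{\sqrt n}\right)\le\frac{2C_0\sqrt n\log n}h+\frac{\#\Sigma}2,
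\end{align*}
so that $\#\Sigma\le Cs\log^2n$.

The pairs with $a+b=n$ are covered by $Cn/h\le Cs\sqrt n\log n$ such squares, which proves \eqref{eq:every}. All deficient pairs are covered by $Cs^2n\log^2n$ squares, so there are at most $Cs^3n\log^4n$ of them. Summing this bound over $n,\lfloor n/2\rfloor,\lfloor n/4\rfloor,\dots$, and adding the pair $(0,1)$, we get \eqref{eq:pairs}.

The lower bound in \eqref{eq:two} is trivial when $n^{1/4}/\log^2n<1$, and otherwise follows from \eqref{eq:every} with $s=n^{1/4}/\log^2n$. The upper bound is \eqref{eq:Zhou}.
\end{proof}

\begin{remark}
Large dimensions also occur in every short range of $a$. Take $h=\lceil(2C_0\sqrt n\log n)^{1/2}\rceil$ in Theorem \ref{thm:local}. Then the sum of $d(a,n-a)$ over any $h$ consecutive integers $a\in[0,n/2)$ is at least $\sqrt n/(2C_0\log n)$. On the other hand, \eqref{eq:local} carries no information when $\Sigma$ is a single pair, since $\sqrt n/h+h/\sqrt n\ge2$. The method therefore does not decide whether $d(a,b)\to\infty$ along all pairs.
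\end{remark}

\begin{remark}
If all sequences with $n\geq4$ factors are pooled, a lower bound follows quickly from the Broadhurst--Roberts quadratic relations (see \cite{FSY} and \cite[Theorem 1.2]{ZhouBR}). For $1\le a,a'<n/2$ and $j=n+1-a-a'$, these relations place $\mathsf B_j\pi^j$ in the $\Q$-span of $V(a,n-a)V(a',n-a')$, where $\mathsf B_j$ is a Bernoulli number. At least $n/2-2$ even values of $j$ occur. As $\pi$ is transcendental, the dimension $\delta$ of $\sum_aV(a,n-a)$ satisfies $\delta(\delta+1)\ge n-4$, and so $\delta\ge\sqrt n-2$. This argument only detects the different powers of $\pi$ carried by different sequences, and it gives no growing bound for an individual $d(a,b)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Apery} R. Ap\'ery, Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$, \emph{Ast\'erisque} 61 (1979), 11--13.
\bibitem{BBBG} D. H. Bailey, J. M. Borwein, D. Broadhurst and M. L. Glasser, Elliptic integral evaluations of Bessel moments and applications, \emph{J. Phys. A} 41 (2008), 205203.
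\bibitem{BR} K. Ball and T. Rivoal, Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs, \emph{Invent. Math.} 146 (2001), 193--207.
\bibitem{BB} D. Bertrand and F. Beukers, \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 181--192.
\bibitem{BS} J. M. Borwein and B. Salvy, A proof of a recurrence for Bessel moments, \emph{Experiment. Math.} 17 (2008), 223--230.
\bibitem{Brown} F. Brown, Mellin transforms, transfinite diameter and rational approximations of integrals, arXiv:2604.20741.
\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$, arXiv:2408.15403.
\bibitem{CY} P.-H. Chuang, On the periods of twisted moments of the Kloosterman connection (with an appendix in collaboration with J.-D. Yu), \emph{Ramanujan J.} 65 (2024), 1227--1277.
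\bibitem{Diaz} B. Diaz, Odd Ising periods and their algebraic relations, arXiv:2612.33855.
\bibitem{Fis1} S. Fischler, Shidlovsky's multiplicity estimate and irrationality of zeta values, arXiv:1609.09770.
\bibitem{Fis2} S. Fischler, Linear independence of odd zeta values using Siegel's lemma, arXiv:2109.10136.
\bibitem{FLSZ} S. Fischler, L. Lai, J. Sprang and W. Zudilin, Many more odd zeta values are irrational, arXiv:2611.16156.
\bibitem{FSY} J. Fres\'an, C. Sabbah and J.-D. Yu, Quadratic relations between Bessel moments, \emph{Algebra Number Theory} 17 (2023); arXiv:2006.02702.
\bibitem{Kolchin} E. R. Kolchin, Algebraic groups and algebraic dependence, \emph{Amer. J. Math.} 90 (1968), 1151--1164.
\bibitem{Laurent} M. Laurent, Sur quelques r\'esultats r\'ecents de transcendance, \emph{Ast\'erisque} 198--200 (1991), 209--230.
\bibitem{vdPS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
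\bibitem{Zhou} Y. Zhou, $\Q$-linear dependence of certain Bessel moments, \emph{Ramanujan J.} 58 (2022); arXiv:1911.04141.
\bibitem{ZhouBR} Y. Zhou, Wro\'nskian algebra and Broadhurst--Roberts quadratic relations, \emph{Commun. Number Theory Phys.} 15 (2021); arXiv:2012.03523.
\bibitem{Zudilin} W. Zudilin, A determinantal approach to irrationality, \emph{Constr. Approx.} 45 (2017), 301--310.
\end{thebibliography}
\end{document}
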